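# Archimedean classes of intervals and the structure of countable lower 1-transitive linear orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbina and Chicot proved that the invariant partitions of a countable lower 1-transitive linear order form an expanded coding tree. We give a short proof. Comparing intervals by finite tilings defines an ultrametric whose balls are exactly the parts of the invariant partitions. A single tiling argument then determines all the branching of the tree. In the appendices we treat their compressed coding trees, and show that two further assertions about those trees are false as stated.

## 1. Introduction

A linear order $X$ is *lower 1-transitive* if $(-\infty,a]\cong(-\infty,b]$ for all $a,b\in X$. Examples are $\mathbb Z$, $\mathbb Q$ and the reverse $\omega^*$ of $\omega$.

Morel [M] classified the countable 1-transitive linear orders, and Campero-Arena and Truss [CaT] treated coloured ones using coding trees. Bonnet, Duffus and Woodrow [BDW] studied the mirror image of lower 1-transitivity for chains with a first and a second element, and described the countable scattered examples. The general structure theorem is due to Barbina and Chicot [BC]. It was a preliminary to the work of Chicot and Truss [ChT] on 1-transitive trees. Its terms are defined in Section 2.

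**Theorem 1.**

(a) *If $X$ is a countable lower 1-transitive linear order, then its invariant tree $I(X)$ is an expanded coding tree whose leaf order is isomorphic to $X$.*

(b) *The leaf order of every expanded coding tree is countable and lower 1-transitive.*

Part (a) is the main theorem of [BC], Theorem 4.7. Part (b) gives its companion, Theorem 3.5, that an order encoded by a coding tree is countable and lower 1-transitive. All references to [BC] are to the arXiv text of April 2015.

**The previous proof.** The only earlier proof of (a) that I know is the original one. It uses three lemmas on invariant partitions, concerning quotients, comparability and completeness. It then analyses the branching with two auxiliary partitions, one from finite condensation and one from omitting an isomorphism type. Further arguments compare the subtrees under one parent and under different parents.

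**What is new.** We define a distance directly from the order types of intervals and show that *the invariant tree is the tree of its balls* (Proposition 2). Comparability, completeness and the existence of joins can be read off from this description. One application of the definition of distance (Lemma 3) then handles discrete and dense branching together, for all parents on a level at once. The quotient lemma, both auxiliary partitions and the separate comparisons of subtrees are no longer needed. Section 3 is the entire proof of (a).

The distance imitates the Archimedean classes of an ordered group [Ha]. Compare also Holland's analysis of transitive ordered permutation groups by convex congruences [Ho]. Aligning right endpoints, and the decomposition by levels used for (b), are ideas already present in [BC].

**Scope.** Besides their main theorem, Barbina and Chicot assert that a coding tree determines the order it encodes (Theorem 3.4), and that every countable lower 1-transitive order has a coding tree (Theorems 4.9–4.10). Appendix B gives counterexamples to both assertions. Appendix A proves a corrected form of the second, and treats the explicit order $\Sigma_T$ of their Theorem 3.5. Theorem 1 does not depend on the appendices.

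## 2. Definitions

Orders are nonempty, and "countable" includes finite.

A *lower isomorphism* of $X$ is an isomorphism $(-\infty,a]\to(-\infty,b]$. A partition of $X$ into convex parts, with equivalence relation $\sim$, is *invariant* if every lower isomorphism $f$ satisfies $x\sim y\iff f(x)\sim f(y)$ on its domain. The *invariant tree* $I(X)$ consists of all parts of invariant partitions, ordered by inclusion. Its levels are the partitions, each ordered from left to right as in $X$.

Let $\Gamma$ be a nonempty countable set. A *$\Gamma$-shuffle* is a countable dense order without endpoints, coloured by $\Gamma$ so that every colour is dense. This is the order $\mathbb Q_{|\Gamma|}$ of [BC], or $\mathbb Q$ if $|\Gamma|=1$. The only result we quote is the Cantor–Skolem back-and-forth theorem [R]: any two $\Gamma$-shuffles are isomorphic, by a map taking any prescribed point to any prescribed point of the same colour.

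A *levelled tree* is a poset with a greatest element in which the upper bounds of each vertex form a chain. It comes with a partition into maximal antichains, the *levels*, which are linearly ordered compatibly with the poset. Thus a vertex has exactly one ancestor on each higher level and at least one descendant on each lower level.

Minimal vertices are *leaves*. If the level of $v$ has an immediate predecessor, then $v$ is a *parent*, and its descendants on that preceding level are its *children*. Children of one parent are *siblings*.

Suppose the children of each parent are linearly ordered. The last child, if there is one, is the *right* child, and all others are *left* children. The *colour* of a vertex is the isomorphism type of the subtree rooted at it, where isomorphisms preserve the sibling orders and each level. Such a tree is an *expanded coding tree* if the following hold.

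- **(E1)** There are countably many leaves, and every vertex is a leaf or lies above one.
- **(E2)** Maximal chains are Dedekind complete, and any two vertices have a least upper bound, their *join*.
- **(E3)** If $v$ is neither a leaf nor a parent, any two vertices strictly below $v$ have a common upper bound strictly below $v$.
- **(E4)** Each level of parents is of one of two kinds.
  - *Discrete:* the children of each parent have order type $\mathbb Z$ or $\omega^*$, and all left children of all these parents have the same colour.
  - *Dense:* there is a set $\Gamma$ of colours such that the left children of each parent form a $\Gamma$-shuffle.

By (E3), the join of two incomparable vertices is a parent, and they lie under different children of it. Comparing these children orders each level linearly. On the leaves this gives the *leaf order*.

This is [BC, Definition 2.4] with its conditions grouped. The underlying structure and (E1) are conditions 1–4, (E2) is condition 5, and (E3) is the first half of condition 7. The rest is (E4). Conditions 6 and 8 give the possible forms of a parent, and condition 7 keeps discrete and dense forms on different levels. Condition 9, with their Definition 2.2, matches the left children of two parents colour for colour. Since each left colour occurs $\aleph_0$ times, this means that the two sets of left colours agree.

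## 3. Proof of Theorem 1(a)

An *interval* means a set $[x,y]\subseteq X$ with $x\le y$. We use two consequences of lower 1-transitivity.

- **Sliding.** Every interval has an isomorphic copy ending at any prescribed point. Indeed, apply a lower isomorphism.
- **Gluing.** Every isomorphism $[u,v]\to[x,y]$ extends to a lower isomorphism. Indeed, take its union with any isomorphism $(-\infty,u]\to(-\infty,x]$.

### The distance

For intervals $J$ and $K$, write $J\preceq K$ if
$$J=[x_0,x_1]\cup\dots\cup[x_{n-1},x_n],\qquad x_0\le\dots\le x_n,$$
where each *tile* $[x_i,x_{i+1}]$ is isomorphic to a subinterval of $K$.

A tiling restricts to any subinterval, so $\preceq$ is transitive. Any two intervals are comparable, since they become nested when slid to a common right endpoint.

Let $\Lambda$ be the chain of equivalence classes of this total preorder. Let $d(x,y)=d(y,x)\in\Lambda$ be the class of $[x,y]$. The least class, $0$, consists of the one-point intervals. Concatenating tilings gives
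$$d(x,z)=\max\{d(x,y),d(y,z)\}\qquad(x\le y\le z).\tag{1}$$
By definition, every isomorphism between convex subsets of $X$ preserves $d$.

For a nonempty initial segment $S$ of $\Lambda$, define the *ball*
$$B_S(x)=\{y:d(x,y)\in S\}.$$

**Proposition 2.** *The invariant partitions of $X$ are exactly the partitions $\{B_S(x):x\in X\}$.*

*Proof.* By (1), the $S$-balls partition $X$ into convex sets. The partition is invariant because lower isomorphisms preserve $d$.

Conversely, let $\sim$ be invariant, and suppose $u\sim v$ and $[x,y]\preceq[u,v]$. By convexity and gluing, the two ends of each tile of $[x,y]$ are equivalent. Hence $x\sim y$. So $S=\{d(u,v):u\sim v\}$ is an initial segment, and the classes of $\sim$ are the $S$-balls. ∎

### The tree

By sliding, every element of $\Lambda$ occurs as a distance from any given $x$. Hence $S\mapsto B_S(x)$ is an isomorphism from the complete chain of nonempty initial segments of $\Lambda$ onto the set of vertices containing $x$. It follows that $I(X)$ is a levelled tree. The vertices at or above any given vertex form a complete chain, so maximal chains are Dedekind complete.

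The leaves are the singletons. Incomparable balls are disjoint, and if they contain $x$ and $y$ respectively, their join is $B_{\le d(x,y)}(x)$. This proves (E1) and (E2).

If $S$ has no greatest element, an $S$-ball is not a parent, and it is not the join of two incomparable vertices. If $S$ has a greatest element $\lambda>0$, an $S$-ball is a parent whose children are the $B_{<\lambda}$-balls inside it. This proves (E3). Since balls are convex, the leaf order is the order of $X$.

### The branching

Fix $\lambda>0$. For the rest of this section, *parents* are the $B_{\le\lambda}$-balls and *children* are the $B_{<\lambda}$-balls. Write $C(x)$ for the child containing $x$.

The earlier siblings of $C(x)$ partition the set $\{z<x:d(z,x)=\lambda\}$. This set is nonempty by sliding, so no parent has a first child. Since lower isomorphisms preserve $d$, we also have:

> $(*)$ A lower isomorphism taking $x$ to $y$ maps each earlier sibling of $C(x)$ onto an earlier sibling of $C(y)$ of the same colour.

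**Lemma 3.** *Let $A<A'$ be siblings and let $D<D'$ be siblings, possibly of another parent.*

(i) *Some child $H$ with $D\le H<D'$ has the colour of $A$.*

(ii) *If $D$ and $D'$ are adjacent, only finitely many children lie between $A$ and $A'$.*

*Proof.* Choose points $a,a',b,b'$ in $A,A',D,D'$ respectively. Since $d(a,a')=\lambda=d(b,b')$, we can tile $[a,a']$ by copies of subintervals of $[b,b']$.

Some tile $[u,v]$ has $u\in A$ and $v\notin A$. Take an isomorphism from it onto $[u',v']\subseteq[b,b']$ and extend by gluing. By $(*)$, the child $H=C(u')$ has the colour of $A$, and $D\le H<C(v')\le D'$. This proves (i).

If $D$ and $D'$ are adjacent, $[b,b']$ meets only two children. Each tile therefore meets at most two children, which proves (ii). ∎

Suppose some two siblings are adjacent. By (i), all left children of all parents have one colour. By (ii), the children of each parent form an order with finite intervals. It has no first element, so it is $\mathbb Z$ or $\omega^*$. The level is discrete.

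Otherwise, the left children of each parent form a countable dense order without endpoints. By (i), every colour of a left child of any parent occurs densely in it. The level is dense.

This proves (E4), and with it Theorem 1(a). ∎

## 4. Proof of Theorem 1(b)

Countability is (E1). For a leaf $x$ and a level $\ell$ of parents, let $L_\ell(x)$ be the set of leaves $z<x$ whose join with $x$ is on level $\ell$. These sets partition $(-\infty,x)$, with higher levels lying further to the left.

The set $L_\ell(x)$ consists of the leaves under the earlier siblings of one child of a parent on level $\ell$. By (E4), these siblings form either $\omega^*$ in one colour or a $\Gamma$-shuffle. In both cases their coloured order type depends only on $\ell$.

So for any leaves $x,y$, matching the siblings and then their subtrees gives isomorphisms $L_\ell(x)\to L_\ell(y)$. Their union, together with $x\mapsto y$, is an isomorphism $(-\infty,x]\to(-\infty,y]$. ∎

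These isomorphisms preserve the level of the join of any two leaves, a fact used in Appendix B.

## Appendix A. Coding trees

A *coding tree* [BC, Definition 2.3] is a levelled tree $T$ satisfying (E1)–(E3) in which each parent $t$ has a label $D_t$. The label is $\mathbb Z$, $\omega^*$, or a shuffle with or without an added last point. The parent has one left child for each colour of the shuffle, or a single left child if the label is $\mathbb Z$ or $\omega^*$. It also has a right child if $D_t$ has a last point. Thus each position in $D_t$ *points to* a child. There are two more axioms.

- **(C1)** The labels on a level are all discrete or all dense. The left children of any two parents on a level can be matched so that corresponding subtrees are isomorphic.
- **(C2)** Distinct left siblings have non-isomorphic subtrees.

Here isomorphisms preserve levels, right children, and labels up to renaming colours.

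The tree $T$ *encodes* $X$ if there are an expanded coding tree $E$ with leaf order isomorphic to $X$ and an order-preserving map $\phi:E\to T$ such that:

- $\phi$ induces an isomorphism of levels and maps the subtree at each $v$ onto the subtree at $\phi(v)$;
- the children of each parent $v$ are ordered as the label of $\phi(v)$;
- right children go to right children, and left siblings of the same colour go to the same left child.

See [BC, Definitions 3.1–3.2]. We have made explicit the preservation of left and right children, which is indicated before their Definition 2.4 and used in their proofs.

By Theorem 1(b), every encoded order is countable and lower 1-transitive. Theorem 3.5 of [BC] is phrased for a particular order $\Sigma_T$, which we now treat directly.

Fix in each label one *default* position for each child. An element of $\Sigma_T$ is a leaf of $T$ together with a choice, at every parent above it, of a position pointing towards it. All but finitely many choices must be defaults. Elements are compared at the highest parent where they differ.

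We assume that $T$ has countably many parents. This is tacit in [BC], and it is needed: a chain with $\omega_1$ parents labelled $\mathbb Z$ gives an uncountable $\Sigma_T$.

**Corollary 4.** *$\Sigma_T$ is the leaf order of an expanded coding tree. Hence it is countable and lower 1-transitive.*

*Proof.* Truncate an element at a vertex $t$ of its branch by keeping $t$ and the choices strictly above $t$. The truncations form a levelled tree with leaves $\Sigma_T$, in which the children of a truncation at $t$ are ordered by $D_t$. The finiteness condition gives (E1). Dedekind completeness is inherited from $T$.

Truncations at $t$ and $t'$ differ at only finitely many parents strictly above the join $t\vee t'$. Their join is their common truncation at the highest such parent, or at $t\vee t'$ if there is none. This gives (E2) and (E3).

By (C1), (E4) will follow if every isomorphism $\psi$ between subtrees of $T$ lifts to the trees of truncations. Enumerate the leaves in the domain of $\psi$. Call a child *preferred* if it leads to the first-enumerated leaf under its parent. Along the branch down to the $k$th leaf, the least index of a leaf below the current vertex increases at each non-preferred child and never exceeds $k$. So this branch has only finitely many non-preferred children.

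For each parent $s$, choose an isomorphism $D_s\to D_{\psi(s)}$ that agrees with $\psi$ on children and takes the default of the preferred child to a default. Use the identity for $\mathbb Z$ and $\omega^*$, and the Cantor–Skolem theorem otherwise. Applied coordinatewise, these maps preserve the finiteness condition in both directions, and so give the lift. ∎

The next statement is a corrected form of [BC, Theorems 4.9–4.10].

**Proposition 5.** *Every countable lower 1-transitive order $X$ is encoded by a tree satisfying all the axioms of a coding tree except possibly (C2) and the existence of joins.*

*Proof.* Let $G$ be the group of automorphisms of the poset $I(X)$ that preserve levels, colours and the set of right children. They need not preserve sibling order. Let $T$ be the set of orbits, with $[u]\le[v]$ if $gu\le v$ for some $g\in G$.

The quotient map takes the ancestors of $v$ bijectively to those of $[v]$, and the subtree at $v$ onto that at $[v]$. So $T$ inherits the levels, (E1), (E3) and Dedekind completeness.

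Left siblings of the same colour can be exchanged by an element of $G$. Hence $[v]$ has one child for each left colour under $v$, and one for the right child if there is one. Label $[v]$ by the coloured order type of the children of $v$.

An automorphism of the subtree at $v$ that preserves levels, colours and right children extends by the identity to an element of $G$. So the subtree at $[v]$ depends only on the colour of $v$. Now (E4) gives (C1), and the quotient map is the required $\phi$. ∎

## Appendix B. Two counterexamples

Let $W=\{\dots,-2,-1,0\}\cong\omega^*$.

**Proposition 6.** *One coding tree can encode non-isomorphic orders.*

*Proof.* For an integer $c\ge0$, let $Y_c$ consist of the sequences $(a_1,a_2,\dots)$ in $W$ that eventually equal $-c$, ordered by their *last* difference. Let $\sigma_n$ identify sequences that agree beyond the $n$th term. The levels $\sigma_0,\sigma_1,\dots$, with a root added, form an expanded coding tree in which every set of children has type $\omega^*$.

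Two $\sigma_n$-classes are siblings exactly when finitely many $\sigma_n$-classes lie between them. By induction, order isomorphisms therefore preserve every $\sigma_n$. For any point of $Y_c$ and all large $n$, its $\sigma_n$-class has exactly $c$ later siblings. So the $Y_c$ are pairwise non-isomorphic.

Now record only whether each term is zero ("right") or nonzero ("left"). For every $c\ge1$ this maps the tree of $Y_c$ onto the same coding tree. Its leaves are the eventually-left sequences and all its parents are labelled $\omega^*$. This tree encodes every $Y_c$ with $c\ge1$. ∎

**Proposition 7.** *Some countable lower 1-transitive order is encoded by no coding tree.*

*Proof.* Enlarge $Y_0$ to $Y'$ by allowing $a_1$ to be any integer when all later terms vanish. The last $\sigma_1$-class of $Y'$ has type $\mathbb Z$, so $Y'$ is isomorphic to no $Y_c$.

Take the sequences $s=(s_1,s_2,\dots)$ in $W$ that are eventually constant with value $0$, $-1$ or $-2$, ordered by their *first* difference. Form $X$ by replacing each $s$ with a *block*:

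- $Y_k$ if $s$ is eventually $0$ and its last nonzero term is $s_k$, with $k=0$ for the zero sequence;
- $Y_0$ if $s$ is eventually $-1$;
- $Y'$ if $s$ is eventually $-2$.

Define $\sigma_n$ within each block as before, and let $\beta$ be the partition into blocks. Let $\rho_n$ identify blocks whose sequences have the same first $n$ terms. We obtain a tree $F$ with levels
$$\sigma_0<\sigma_1<\dots<\beta<\dots<\rho_1<\rho_0,\qquad \beta=\bigcup_n\sigma_n=\bigcap_n\rho_n .$$

It satisfies (E1)–(E3), and every level of parents is discrete. Indeed, within a block no left child contains the exceptional $\mathbb Z$-class. Left children of $\rho_n$-classes are isomorphic by replacing the first $n+1$ terms of $s$. By Theorem 1(b), $X$ is countable and lower 1-transitive.

*Step 1: the levels of $F$ are invariant.* For the $\sigma_n$, and hence for $\beta$, this follows as in Proposition 6. For $\rho_n$, it suffices to show that blocks $s<t$ are $\rho_n$-equivalent exactly when no block $r$ with $s\le r<t$ has one of the types $Y_1,\dots,Y_n$.

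Such a block is last in its $\rho_n$-class, which gives one direction. If $s$ and $t$ first differ at $k\le n$, then $r=(s_1,\dots,s_k,0,0,\dots)$ gives the other.

*Step 2: every expanded coding tree $E$ with leaf order $X$ has the same steps as $F$.* Here a *step* is the pair of partitions of $X$ given by a level of parents and the level of their children.

The lower isomorphisms built from $E$ in Section 4 preserve the partitions of $E$ and, by Step 1, those of $F$. They can move any point to a fixed point $o$. Hence one of these partitions refines another exactly when the same holds for their classes of $o$ within $(-\infty,o]$. Those sets are final segments, so all the partitions are comparable.

None of them lies strictly inside a discrete step of either tree. For if a partition merges two adjacent children, the same isomorphisms show that it merges every child with its predecessor. The levels of $F$ are closed under unions and intersections, and all its steps are discrete. So every partition of $E$ is a level of $F$.

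A dense step of $E$ would now have to be $(\beta,\rho_n)$ for some $n$, since any other choice has adjacent children. But the blocks of type $Y_{n+1}$ in a $\rho_n$-class have order type $\omega^*$, so they occur without being dense, contrary to (E4). Thus every step of $E$ is discrete, and is therefore a step of $F$. Each pair of distinct points is separated at exactly one step of each tree, so every step of $F$ is also a step of $E$.

*Step 3: the contradiction.* Suppose $\phi:E\to T$ witnesses that a coding tree encodes $X$. Take $x$ in the block $(-1,-1,\dots)$ and $y$ in the $\mathbb Z$-class of the block $(-2,-2,\dots)$.

If $\phi(x)\ne\phi(y)$, these leaves lie under different children of their join. That join cannot be a parent on level $\rho_n$. At that level both $x$ and $y$ lie under left children, and a vertex labelled $\omega^*$ has only one left child.

Consequently, whether or not $\phi(x)=\phi(y)$, the $\sigma_n$-classes of $x$ and $y$ have the same image for some $n\ge1$. Their subtrees map onto the same labelled subtree of $T$. But the subtree containing $y$ has a parent with children of type $\mathbb Z$, and the one containing $x$ does not. This is a contradiction. ∎
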